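\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\bull{\vrule height .9ex width .8ex depth -.1ex }

\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{remark}[formula]{Remark}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}

\begin{document}
\title{On the optimal degree in the tropical dual Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal truncation degree in the tropical effective dual
Nullstellensatz for univariate polynomials of arbitrary degrees
$d_1,\dots,d_s$. For any number of polynomials of degrees at most $d$ it
equals $\lfloor (d+1)(d+2)/4\rfloor$. For $s\ge n+2$ full polynomials in $n$
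variables we lower the known bound to $d_1+\cdots+d_s-n-1$, and show that this
is optimal for polynomials of degree $d$ when $n\ge3$ and $s\le n+1+d^{n-3}$.
Already for $n=2$ no bound independent of $s$ exists.
\end{abstract}

\section*{Introduction}

We work in the tropical semi-ring $\RR_\infty=\RR\cup\{\infty\}$ with
$\oplus=\min$, $\otimes=+$. A {\it tropical polynomial} is a finite non-empty
sum $f=\bigoplus_\alpha c_\alpha\otimes X^\alpha$ with distinct exponents
$\alpha\in\ZZ_{\ge0}^n$ and real coefficients. An absent monomial has the
coefficient $\infty$, and we omit $\otimes$ inside monomials. The {\it degree}
of $f$ is the largest $|\alpha|=\alpha_1+\cdots+\alpha_n$ occurring in it; all
degrees below are positive. A point $x\in\RR^n$ is a {\it zero} of $f$ when at
least two exponents give the minimum of $c_\alpha+\alpha\cdot x$. A polynomial
of degree $d$ is {\it full} if it contains a constant term and the monomials
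$X_1^d,\dots,X_n^d$.

The tropical dual Nullstellensatz says that polynomials $f_1,\dots,f_s$ of
degrees $d_1\ge\cdots\ge d_s$ have a common zero iff a suitable truncation of
their Macaulay (or Cayley) matrix has one. Grigoriev \cite{G} conjectured this
and proved it for $n=1$, using the shifts of the $f_j$ by exponents of absolute
value at most $4(d_1+\cdots+d_s)$. He asked for a better factor than $4$. We
study how small the truncation can be.

In Section~\ref{section1} we define the truncated matrix $M_N$.
Section~\ref{section2} contains a convex-geometric criterion for $M_N$ to have
no zero when $n=1$. In Section~\ref{section3} we prove that for $n=1$ the least
valid truncation degree is exactly
$$
d_1+(d_2-1)_++(d_3-4)_++(d_4-5)_++(d_5-8)_++(d_6-9)_++\cdots,
$$
where $t_+=\max\{t,0\}$ and the sum has $\min\{s,d_s\}$ terms. In
Section~\ref{section4} we obtain the bound $\sum d_j-n-1$ for $s\ge n+2$ full
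polynomials in $n$ variables. Lower bounds for $n\ge 2$, which match it for up
to exponentially many polynomials, are given in Section~\ref{section5}.

The case $n=1$, $s=2$ goes back to Tabera \cite{T}. For arbitrary $n$ the
conjecture was proved by Grigoriev and Podolskii \cite{GP} with
$N=(n+2)\sum d_j$. They also showed that $N=(d-1)(n-1)$ does not suffice for
$n+1$ polynomials of degree $d$, and posed the problem of closing the gap. The
best previous bounds known to us are due to Akian, B\'ereau and Gaubert
\cite{ABG}: $N=\sum d_j$ in general and $N=\sum d_j-n$ for full polynomials.
For $s=n+1$ the latter is the classical Macaulay degree. We improve it for all
$s\ge n+2$, and show that for $n\ge2$ the leading term $\sum d_j$ can not be
improved.

Our upper bounds start from the idea of comparing a zero of $M_N$ with a convex
function built from the Newton polyhedra. It comes from \cite{G}, \cite{GP}
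and, in the form closest to ours, from \cite{ABG}, where it is derived from the
construction of Canny--Emiris \cite{CE} and Sturmfels \cite{S}. In
Section~\ref{section5} we borrow two devices used in \cite{GP}: duplicating
variables in order to express inequalities, and a tower of binomials in the
spirit of the example of Lazard, Mora and Philippon.

\section{Truncated Macaulay matrix}\label{section1}

Let $F=(f_1,\dots,f_s)$, $f_j=\bigoplus_\alpha c_{j,\alpha}\otimes X^\alpha$. As
in \cite{GP}, \cite{ABG}, the columns of $M_N$ are indexed by
$I\in\ZZ_{\ge0}^n$ with $|I|\le N$. Its rows are the coefficient vectors of
$X^\beta\otimes f_j$ for $\beta\in\ZZ^n_{\ge0}$, $|\beta|\le N-d_j$. A real
vector $y=(y_I)$ is a {\it zero} of $M_N$ if in each row the minimum
$$\min_\alpha\{c_{j,\alpha}+y_{\alpha+\beta}\}$$
is attained at least twice. A zero $x$ of $F$ gives the zero $y_I=I\cdot x$ of
every $M_N$, and a zero of $M_{N+1}$ restricts to a zero of $M_N$.

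For a system $F$ without zeroes let $N(F)$ be the least $N$ such that $M_N$ has
no zero. Thus the equivalence ``$F$ has a zero iff $M_N$ has a zero'' holds in
a class of systems precisely when $N\ge N(F)$ for all $F$ without zeroes in
this class.

For comparison, classical forms of degrees $d_1\ge\cdots\ge d_s$ in $n+1$
variables without projective zeroes generate all the forms of degree
$d_1+\cdots+d_{n+1}-n$, whatever $s$ is \cite{L}. We shall see that the
tropical analogue of this statement is false.

\section{Convex-geometric criterion for univariate polynomials}\label{section2}

Let $f=\bigoplus c_\alpha\otimes X^\alpha$ be univariate of degree $d$ with
$c_0<\infty$. Its Newton polygon is the graph of the largest convex function
$\varphi$ on $[0,d]$ with $\varphi(\alpha)\le c_\alpha$. The numbers
$r_i=\varphi(i)-\varphi(i-1)$, $1\le i\le d$, are the {\it slopes} of $f$. They
are non-decreasing, and we denote their multiset by $R(f)$. A point $x$ is a
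zero of $f$ iff $-x$ is a slope.

Let $\Lambda=\{l_0\le\cdots\le l_N\}$ be a multiset of reals and
$0\le p\le N$. We say that $f$ {\it fits at} $p$ if $l_p$ is not a slope of $f$
and the number $a$ of slopes less than $l_p$ satisfies $a\le p$,
$d-a\le N-p$ and
\begin{equation}\label{fit}
r_{a+1-i}\le l_{p-i}\quad(1\le i\le a),\qquad
r_{a+i}\ge l_{p+i-1}\quad(1\le i\le d-a).
\end{equation}

\begin{proposition}\label{criterion}
If at every $0\le p\le N$ some polynomial of $F$ fits, then $M_N$ has no zero.
\end{proposition}
{\bf Proof}. Put $h(p)=\sum_{0\le t<p}(l_t+\eta)$ with a sufficiently small
$\eta>0$, depending only on $F$ and $\Lambda$. Given $y\in\RR^{N+1}$, choose
$p$ minimizing $y_p+h(p)$, and let $f$ fit at $p$. Then $X^{p-a}\otimes f$ is a
row of $M_N$. The Newton polygon has a vertex at $a$, so $c_a=\varphi(a)$. For
$1\le m\le a$, respectively $1\le m\le d-a$, the choice of $p$ and (\ref{fit})
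give
\begin{align*}
(c_{a-m}+y_{p-m})-(c_a+y_p)&\ge\sum_{i=1}^m(l_{p-i}+\eta-r_{a+1-i})\ge m\eta>0,\\
(c_{a+m}+y_{p+m})-(c_a+y_p)&\ge\sum_{i=1}^m(r_{a+i}-l_{p+i-1}-\eta)
\ge r_{a+1}-l_p-m\eta>0.
\end{align*}
So the minimum in this row is attained only once. \bull

\begin{lemma}\label{fitting}
Let $l_p$ be not a slope of $f$. Then $f$ fits at $p$ in each of the following
cases (inclusions are those of multisets):

i) $R(f)\subset\Lambda$;

ii) $R'\subset\Lambda$, where $R'$ is obtained from $R(f)$ by replacing one
slope greater than $l_p$ with some number greater than $l_p$.
\end{lemma}
{\bf Proof}. In case i) put $R'=R(f)$. Write $R'=\{r_1'\le\cdots\le r_d'\}$.
Its first $a$ elements are $r_1,\dots,r_a$, and they occupy distinct positions
of $\Lambda$ before $p$. The other $d-a$ occupy distinct positions after $p$.
Hence $a\le p$, $d-a\le N-p$, $r_{a+1-i}\le l_{p-i}$ and $r'_{a+i}\ge l_{p+i}$.
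At most one element was changed, so $r_{a+i}\ge r'_{a+i-1}\ge l_{p+i-1}$ for
$i\ge2$. Finally, $r_{a+1}>l_p$. \bull

\section{Optimal tropical dual Nullstellensatz for univariate
polynomials}\label{section3}

Let $\kappa_1,\kappa_2,\ldots=0,1,4,5,8,9,\dots$, that is, $\kappa_j=2j-2$ for
odd $j$ and $\kappa_j=2j-3$ for even $j$. Then
$\gamma_k:=\kappa_1+\cdots+\kappa_k=k(k-1)-\lfloor k/2\rfloor$.

\begin{theorem}\label{theorem1}
For $d_1\ge\cdots\ge d_s\ge1$ put
$$B=\sum_{j=1}^{\min\{s,d_s\}}(d_j-\kappa_j)_+ .$$
Univariate tropical polynomials of degrees $d_1,\dots,d_s$ have a common zero
iff $M_B$ has a zero. For every sequence of degrees this becomes false if $B$
is replaced by $B-1$.
\end{theorem}
{\bf Proof}. The two assertions are Lemmas~\ref{upper} and~\ref{lower}.

\begin{lemma}\label{upper}
If $F$ has no zero then $M_B$ has no zero.
\end{lemma}
{\bf Proof of Lemma~\ref{upper}}. For $s=1$ the polynomial is a monomial, and
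the only row of $M_{d_1}$ has one finite entry. Let $s\ge2$.

We may assume that all constant terms are finite. Indeed, a given zero of $M_B$
survives when the missing constant terms are supplied with sufficiently large
values. This adds one steep edge to each of the Newton polygons concerned. We
can make the slopes of these edges distinct and less than all the former
slopes, so no common zero appears.

For each slope of $f_s$ pick a polynomial which lacks it. Together with $f_s$
these form a subsystem of at most $d_s+1$ polynomials without a common slope.
Inside it take a minimal subsystem $\{f_j: j\in K\}$ without a common slope,
and let $k=|K|\ge2$. By minimality, for each $j\in K$ there is a number
$\rho_j$ which is a slope of all $f_i$, $i\in K\setminus\{j\}$, but not of
$f_j$. These numbers are distinct. With $\uplus$ denoting the sum of multisets,
write
$$
R(f_j)=\{\rho_i: i\ne j\}\uplus E_j,\qquad
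\Lambda_0=\{\rho_i: i\in K\}\uplus\biguplus_{j\in K}E_j .
$$
Then $|E_j|=d_j-k+1$ and $|\Lambda_0|=\sum_{j\in K}d_j-k(k-2)$.

Suppose first that some $E_j$ is empty. No number is a slope of all the
polynomials of the subsystem, so Lemma~\ref{fitting} i) and
Proposition~\ref{criterion} apply to $\Lambda_0$. As $k-1\le\min\{s,d_s\}$,
$$N(F)\le|\Lambda_0|-1=\sum_{i\in K\setminus\{j\}}d_i-(k-1)(k-2)
\le\sum_{i=1}^{k-1}(d_i-\kappa_i)\le B.$$

Now let all $E_j$ be non-empty. Then $k\le d_s$, because $k=d_s+1$ would force
$s\in K$ and $E_s=\emptyset$. Put $m=\lceil k/2\rceil-1$. We delete $m$
elements from $\Lambda_0$ so that Proposition~\ref{criterion} applies to the
remaining multiset $\Lambda$. This suffices, since then
$$N(F)\le|\Lambda_0|-m-1=\sum_{j\in K}d_j-\gamma_k\le B.$$

If some number $z$ lies in at least $m+1$ of the $E_j$, delete $m$ copies of
$z$. Every $R(f_j)$, $j\in K$, is still contained in $\Lambda$, and
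Lemma~\ref{fitting} i) applies at every position.

It remains to treat the case when every number lies in at most $m$ of the
$E_j$. Since $\rho_j\notin E_j$, each $E_j$ has an element either above or
below $\rho_j$. Reversing the order of the coefficients in all the polynomials
changes the signs of the slopes, and only permutes the rows and the columns of
each $M_N$. So we may assume that $z_j:=\max E_j>\rho_j$ for at least
$\lceil k/2\rceil=m+1$ indices $j$. Let $z_{j_0}$ be the largest of all $z_j$,
$j\in K$. Choose a set $J\subset K\setminus\{j_0\}$ of $m$ indices with
$z_j>\rho_j$, and delete one copy of $z_j$ for each $j\in J$.

Consider a position $p$ of the resulting $\Lambda$.
\begin{enumerate}
\item If $l_p=\rho_j$ with $j\in J$, then $f_j$ fits at $p$ by
Lemma~\ref{fitting} ii): replace $z_j$ with $z_{j_0}$.
\item If $l_p=\rho_j$ with $j\notin J$, then $f_j$ fits at $p$ by
Lemma~\ref{fitting} i).
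\item Otherwise $l_p$ is a slope of at most $m$ polynomials of the subsystem,
while $|K\setminus J|\ge m+1$. Hence some $f_j$, $j\in K\setminus J$, lacks
this slope and fits at $p$ by Lemma~\ref{fitting} i). \bull
\end{enumerate}

\begin{lemma}\label{lower}
There is a system of degrees $d_1,\dots,d_s$ without zeroes for which $M_{B-1}$
has a zero.
\end{lemma}
{\bf Proof of Lemma~\ref{lower}}. Let $k$ be the largest $j\le\min\{s,d_s\}$
with $d_j>\kappa_j$, so that $B=d_1+\cdots+d_k-\gamma_k$. If $k=1$, take
$f_1=X^{d_1}$, let all the coefficients of the other polynomials be $0$, and
take $y=0$.

Let $k\ge2$, $\varepsilon=1/(2d_1)$ and $e_j=d_j-k+1\ge1$ for $j\le k$. For odd
$k$ we have $e_k\ge2$. We specify a polynomial by its slopes, putting
$c_\alpha=r_1+\cdots+r_\alpha$. For $j\le k$ the slopes of $f_j$ are
$$1,\dots,j-1,\ \underbrace{j+(-1)^j\varepsilon,\dots,
j+(-1)^j\varepsilon}_{e_j},\ j+1,\dots,k .$$
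We call these three parts the {\it left run}, the {\it block} and the {\it
right run}. For $j>k$ the slopes of $f_j$ form a single run $1,2,\dots,d_j$.
There is no common slope: $1-\varepsilon$ is not a slope of $f_2$, and $j$ is
not a slope of $f_j$ for $2\le j\le k$.

Form the sequence
$$\underbrace{1,\dots,1}_{e_1},\ \underbrace{2,\dots,2}_{e_2},\ \tfrac52,\
\underbrace{3,\dots,3}_{e_3},\ \underbrace{4,\dots,4}_{e_4},\ \tfrac92,\ \dots,\
\underbrace{k,\dots,k}_{e_k},$$
in which $j+\frac12$ occurs once for each even $j<k$. If $k$ is odd, remove the
last term. The result $u_1,\dots,u_N$ has the length
$N=\sum e_j+\lfloor k/2\rfloor-1=B-1$. We claim that $y_p=-(u_1+\cdots+u_p)$ is
a zero of $M_N$.

In the row $X^\beta\otimes f_j$ the successive differences of
$c_\alpha+y_{\alpha+\beta}$ are $\Delta_\alpha=r_\alpha-u_{\alpha+\beta}$,
$1\le\alpha\le d_j$. The sequence $u$ grows by at most $1$ at each step, so
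$\Delta$ is non-decreasing along a run. Moreover, {\it if a run starts with
$\Delta\le0$ and ends with $\Delta\ge0$, then $\Delta$ vanishes somewhere in
it}. Otherwise $\Delta$ would jump from $-\frac12$ to $\frac12$, which requires
two equal non-integer terms of $u$. Since $1\le u_t\le k\le d_j$, this settles
the rows with $j>k$.

Let $j\le k$ be odd. Let $u_P$ be the first term equal to $j$, and let
$Q=\beta+j$, so the block is compared with $u_Q,\dots,u_{Q+e_j-1}$.

Suppose $Q\ge P$. Then $j<k$, because for $j=k$ we have $N=P+e_k-2$. From
$u_Q\ge j$ we get $\Delta\le0$ on the left run and on the block. The right run
starts with $\Delta\le0$, as $u_{Q+e_j}\ge u_{P+e_j}=j+1$, and ends with
$\Delta\ge0$. So some $\Delta_\alpha$ vanishes, the earlier ones are
non-positive and the later ones are non-negative. The minimum is attained at
$\alpha-1$ and $\alpha$.

Suppose $Q<P$. Then $j>1$, $u_Q\le j-\frac12$ and $u_{Q-1}\le j-1$. Hence the
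left run starts with $\Delta\le0$, ends with $\Delta\ge0$ and contains an
$\alpha$ with $\Delta_\alpha=0$. On the block the first difference is at least
$\frac12-\varepsilon$ and the others are at least $-\varepsilon$, so their
partial sums are non-negative. On the right run, if there is one, $\Delta>0$
because $u_{Q+e_j}\le j$. Again the minimum is attained at $\alpha-1$ and
$\alpha$.

For even $j\le k$ the $e_j$ terms of $u$ equal to $j$ are preceded directly by
$j-1$, and are followed by $j+\frac12$ or by the end of the sequence. The block
consists of the slopes $j+\varepsilon$. This is the mirror image of the
situation for odd $j<k$, and the same two cases, read from the right to the
left, complete the proof of Lemma~\ref{lower} and of
Theorem~\ref{theorem1}. \bull

\begin{corollary}\label{uniform}
For any number of univariate polynomials of degrees at most $d$ the tropical
dual Nullstellensatz holds with $N=\lfloor(d+1)(d+2)/4\rfloor$, and with no
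smaller $N$.
\end{corollary}
{\bf Proof}. We have $B\le\sum_{j\ge1}(d-\kappa_j)_+$. Equality holds for $d$
polynomials of degree $d$, since $\kappa_j\ge j-1$. Both this sum and
$\lfloor(d+1)(d+2)/4\rfloor$ take the values $0,1,3,5$ at $d=0,1,2,3$, and both
increase by $2d+7$ when $d$ is replaced by $d+4$. \bull

\begin{remark}\rm
For three polynomials of degree $5$ we get $B=10$, whereas the classical bound
is $d_1+d_2-1=9$.
\end{remark}

\begin{remark}\rm
The matrix $C_N$ of \cite{G} has the rows $X^i\otimes f_j$, $|i|\le N$. Up to a
shift, they include all the rows of $M_{2N+d_s}$. Therefore the bound
$4\sum d_j$ of \cite{G} can be replaced by
$\lceil(B-d_s)/2\rceil\le\frac12\sum d_j$. When all the degrees are equal, $C_N$
has no further rows, so this value is optimal for $C_N$ as well.
\end{remark}

\section{Overdetermined systems in several variables}\label{section4}

\begin{theorem}\label{theorem2}
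Let $f_1,\dots,f_s$ be full tropical polynomials in $n$ variables and
$s\ge n+2$. They have a common zero iff $M_N$ has a zero for
$N=d_1+\cdots+d_s-n-1$.
\end{theorem}
{\bf Proof}. Suppose that the system has no zero, while $y$ is a zero of $M_N$.
We homogenize. The set $A_j$ of exponents of $f_j$ now lies in
$\{\alpha\in\ZZ_{\ge0}^{n+1}:|\alpha|=d_j\}$ and contains
$d_j{\bf e}_0,\dots,d_j{\bf e}_n$, where ${\bf e}_i$ are the unit vectors.
Points $x$ lie in $\RR^{n+1}/\RR(1,\dots,1)$. Adding $(1,\dots,1)$ to the
exponents, we index the columns of $M_N$ by
$$\Pi=\{p\in\ZZ_{\ge1}^{n+1}:\ |p|=d_1+\cdots+d_s\}.$$
The rows coming from $f_j$ then correspond to all the shifts
$\beta\in\ZZ_{\ge1}^{n+1}$ with $|\beta|=\sum_{m\ne j}d_m$.

A {\it configuration} is a tuple $\mu=(\mu_1,\dots,\mu_s)$ of probability
distributions on $A_1,\dots,A_s$ such that
$p(\mu):=\sum_{j,\alpha}\mu_j(\alpha)\alpha\in\Pi$. Its {\it cost} is
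$y_{p(\mu)}+\sum_{j,\alpha}\mu_j(\alpha)c_{j,\alpha}$. The configurations form
a compact set, which is non-empty by fullness. We call those of the least cost
{\it optimal}.

Let $\sigma_j(\mu)$ be the polyhedron of the points $x$ at which every exponent
from the support of $\mu_j$ gives the minimum in $f_j$, and let
$\sigma(\mu)=\bigcap_j\sigma_j(\mu)$. An optimal $\mu$ solves the linear program
obtained by fixing $p(\mu)$, so $\sigma(\mu)\ne\emptyset$ by complementary
slackness. Moreover, $\sigma(\mu)$ is bounded. Indeed, normalize
$\min_ix_i=x_l=0$. Then $\alpha\cdot x\le c_{j,d_j{\bf e}_l}-c_{j,\alpha}$ for
all $\alpha$ in the support of $\mu_j$, and each coordinate is positive in one
of these $\alpha$ because $p(\mu)\in\Pi$.

We say that $j$ is {\it blocked by the coordinate} $l$ if this coordinate
vanishes on the supports of all $\mu_m$, $m\ne j$. As $p(\mu)_l>0$, a
coordinate blocks at most one index.

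\begin{lemma}\label{exchange}
Let $\mu$ be optimal, $\mu_j$ be concentrated at $a$, and $j$ be not blocked.
Then one can move $\mu_j$ to some exponent $\alpha\ne a$ so that the
configuration remains optimal.
\end{lemma}
{\bf Proof of Lemma~\ref{exchange}}. The integer vector $\beta=p(\mu)-a$ has
positive coordinates, so it defines a row of $M_N$. The minimum in this row is
attained twice, hence $c_{j,\alpha}+y_{\beta+\alpha}\le c_{j,a}+y_{\beta+a}$ for
some $\alpha\ne a$. Moving $\mu_j$ to $\alpha$ does not increase the
cost. \bull

\vspace{3mm}
Call a vector $\delta\in\RR^{n+1}$ with $\sum\delta_l=0$ {\it generic} if it is
not a linear combination of fewer than $n$ vectors of the form
$\alpha-\alpha'$, where $\alpha,\alpha'$ lie in the same $A_j$. Suppose that a
generic $\delta$ attains its minimum at $x$ on a polyhedron given by
inequalities $(\alpha-\alpha')\cdot x\ge{\rm const}$. Then $\delta$ is a
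positive combination of linearly independent normals of inequalities which are
tight at $x$, and there are exactly $n$ of them. Consequently,
\begin{equation}\label{basis}
\mbox{$x$ is the unique minimizer of $\delta$ already under some $n$ of the
inequalities.}
\end{equation}

Call $j$ {\it free} for $\mu$ if some point of $\sigma(\mu)$ is not a zero of
$f_j$. In this case $\mu_j$ is concentrated at one exponent.

\begin{lemma}\label{free}
For an optimal configuration all the indices are free.
\end{lemma}
{\bf Proof of Lemma~\ref{free}}. Let $k$ be not free for an optimal $\mu^0$.
Consider the finite set $\cal S$ of optimal $\mu$ such that $k$ is not free,
$\mu_k=\mu_k^0$, and each $\mu_j$ either equals $\mu_j^0$ or is concentrated at
one exponent. Pick a coordinate $i$ which does not vanish on the whole support
of $\mu_k^0$, and a generic $\delta$ with $\delta_l<0$ for all $l\ne i$. Choose
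$\mu\in\cal S$ for which the minimum of $\delta$ on $\sigma(\mu)$ is the
largest, and let it be attained at $x$.

The point $x$ is not a zero of some $f_j$. So $j$ is free, and $j\ne k$. Near
$x$ the polyhedron $\tau=\bigcap_{m\ne j}\sigma_m(\mu)$ coincides with
$\sigma(\mu)$. Therefore $x$ minimizes $\delta$ on $\tau$, uniquely by
(\ref{basis}). The index $j$ is not blocked by $i$, because $j\ne k$. Nor is it
blocked by any $l\ne i$, since then $x+{\bf e}_l\in\tau$ would give a smaller
value of $\delta$. Thus Lemma~\ref{exchange} yields an optimal $\mu'$ with
$\sigma(\mu')\subset\tau\setminus\{x\}$, and the minimum of $\delta$ on
$\sigma(\mu')$ exceeds $\delta\cdot x$.

To get a contradiction it remains to check that $k$ is not free for $\mu'$.
Otherwise at some $x'\in\tau$ the minimum in $f_k$ is given by a single
exponent, the one carrying $\mu_k$. The same then holds at all the points of
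the segment $(x,x']$. Those close to $x$ lie in $\sigma(\mu)$, so $k$ would be
free for $\mu$. \bull

\vspace{3mm}
Now we complete the proof of Theorem~\ref{theorem2}. By Lemma~\ref{free} an
optimal configuration is just a tuple of exponents $\mu=(a_1,\dots,a_s)$, so
there are finitely many of them. For each $j$ the polytope $\sigma(\mu)$ has a
point at which $a_j$ alone gives the minimum in $f_j$. At the barycenter of
these $s$ points this holds for all $j$ at once. Hence there is $\eta>0$ such
that for every optimal $\mu$ the polytope
$$\sigma^\eta(\mu)=\{x:\ (\alpha-a_j)\cdot x\ge c_{j,a_j}-c_{j,\alpha}+\eta
\ \mbox{ for all $j$ and all }\alpha\in A_j\setminus\{a_j\}\}$$
is non-empty. Take a generic $\delta$ with $\delta_1,\dots,\delta_n<0$. Choose
an optimal $\mu$ for which the minimum of $\delta$ on $\sigma^\eta(\mu)$ is the
largest, and let it be attained at $x$. Let $\cal C$ be the cone defined by the
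$n$ inequalities from (\ref{basis}).

Since $s\ge n+2$, at least two indices contribute none of these inequalities.
One of them, say $j$, is not blocked by the coordinate $0$. It is not blocked
by any $l\ge1$ either, since then $x+{\bf e}_l\in\cal C$ would give a smaller
value of $\delta$. Lemma~\ref{exchange} yields an optimal $\mu'$ with
$\sigma^\eta(\mu')\subset{\cal C}\setminus\{x\}$. This contradicts the choice
of $\mu$. \bull

\section{Lower bounds in several variables}\label{section5}

\begin{theorem}\label{theorem3}
Let $n\ge3$, $s\ge n+2$, and let the last $n+1$ of the degrees
$d_1\ge\cdots\ge d_s$ be equal to $d\ge2$. There is a system $F$ of full
polynomials of these degrees in $n$ variables, without zeroes, such that
$$N(F)\ge d_1+\cdots+d_s-n-\left\lceil\frac{s-n-1}{d^{\,n-3}}\right\rceil .$$
In particular, for these degrees the bound of Theorem~\ref{theorem2} is optimal
when $s\le n+1+d^{\,n-3}$.
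\end{theorem}
{\bf Proof}. We use homogeneous polynomials in $n+1$ variables, so the columns
of $M_N$ are the exponents of degree exactly $N$. The first lemma allows us to
work with sparse polynomials and with infinite values (here $0\cdot\infty=0$).

\begin{lemma}\label{dense}
Let $g_1,\dots,g_s$ be homogeneous. Assume that at each
$x\in\RR_\infty^{n+1}\setminus\{(\infty,\dots,\infty)\}$ the minimum in some
$g_j$ is finite and attained once. Let $y$ be a vector over $\RR_\infty$ with a
finite entry such that in each row of $M_N$ the minimum is infinite or attained
at least twice. Then there is a system $F$ of the same degrees, with all
coefficients finite and without zeroes, such that $N(F)>N$.
\end{lemma}
{\bf Proof of Lemma~\ref{dense}}. For exponents of the same degree let
$\dist(I,I')=\frac12\sum_l|I_l-I'_l|$. For $L>0$ replace the coefficients $c$
of each $g_j$ and the vector $y$ by
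$$\tilde c_\theta=\min_\alpha\{c_\alpha+L\dist(\alpha,\theta)\},\qquad
\tilde y_{I'}=\min_I\{y_I+L\dist(I,I')\}.$$
These numbers are finite, and $\tilde c_\theta\to c_\theta$ as $L\to\infty$.

Suppose the new system has a zero for arbitrarily large $L$. Normalize these
zeroes by $\min_lx_l=0$ and pass to a subsequence converging in
$[0,\infty]^{n+1}$. The values of all the monomials converge as well. At the
limit some $g_j$ has a finite minimum attained once, so the minimum is attained
once for large $L$ too. Thus for large $L$ the new system has no zero.

We check that $\tilde y$ is a zero of the new matrix. Fix a row with a shift
$\beta$, put $v(\theta)=\tilde c_\theta+\tilde y_{\theta+\beta}$, and choose a
pair $(\alpha,I)$ minimizing $c_\alpha+y_I+L\dist(\alpha+\beta,I)$. Denote the
minimum by $v_0$. By the triangle inequality $v(\theta)\ge v_0$ for all
$\theta$, and clearly $v(\alpha)\le v_0$. We need a second such exponent.

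If $I_l<\alpha_l$ for some $l$, choose $i$ with $I_i>\alpha_i+\beta_i$ and take
$\theta=\alpha-{\bf e}_l+{\bf e}_i$. Then $\tilde c_\theta\le c_\alpha+L$ and
$\dist(\theta+\beta,I)=\dist(\alpha+\beta,I)-1$, so $v(\theta)\le v_0$.
Otherwise $I=\alpha+\beta'$ with $\beta'\ge0$. The original row with the shift
$\beta'$ provides $\theta\ne\alpha$ with
$c_\theta+y_{\theta+\beta'}\le c_\alpha+y_I$. Then
$v(\theta)\le c_\theta+y_{\theta+\beta'}+L\dist(\beta,\beta')\le v_0$. \bull

\vspace{3mm}
Next, fix integers $k\ge1$ and $a_1,\dots,a_k\ge2$. Put $\lambda_j=k+2-j$,
$b_1=1-a_1\lambda_1$ and $b_j=1-(a_j-1)\lambda_j$ for $j\ge2$. Consider the
following conditions on a sequence $Y$:
\begin{equation}\label{chain}
\begin{aligned}
Y(t)&\ge b_1+Y(t+a_1),\\
Y(t+1)&\ge\min\{\lambda_j+1+Y(t),\ b_j+Y(t+a_j)\},\qquad 2\le j\le k.
\end{aligned}
\end{equation}

\begin{lemma}\label{stairs}
i) If $\xi\ge2$ then $Y(t)=\xi t$ violates one of the conditions
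(\ref{chain}).

ii) Let $Y$ be defined for $t\ge t_0-\sum_j(a_j-1)$. Let its differences
$Y(t+1)-Y(t)$ begin with $a_1-1$ terms $\lambda_1$, then $a_2-1$ terms
$\lambda_2$, and so on up to $a_k-1$ terms $\lambda_k=2$, and let them be at
most $1$ for $t\ge t_0$. Then (\ref{chain}) holds for all $t$ in the domain of
$Y$.
\end{lemma}
{\bf Proof of Lemma~\ref{stairs}}. i) The first condition fails for
$\xi\ge\lambda_1$, and the $j$-th fails for $\lambda_j\le\xi<\lambda_j+1$.

ii) Any $a_1$ consecutive differences are at most $\lambda_1$, and the last of
them is at most $\lambda_1-1$. This gives the first condition. Let $j\ge2$. If
$Y(t+1)-Y(t)\ge\lambda_j+1$, there is nothing to prove. Otherwise the next
$a_j-1$ differences are at most $\lambda_j$, and the last of them is at most
$\lambda_j-1$. Hence $Y(t+a_j)-Y(t+1)\le-b_j$. \bull

\vspace{3mm}
We turn to the construction. Put $r=n-3$, $D=d^r$, $k=s-n-1$ and $a_j=d_jD$ for
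$j\le k$. The $n+1$ variables are $U,U',V,V',W_1,\dots,W_r$, and we write
$W_{r+1}=V$. Give the {\it weight} $0$ to $U,U'$, the weight $d^{i-1}$ to
$W_i$, and the weight $D$ to $V,V'$. For $e\ge d$ let
$$\widehat U_e=U^e\oplus U^{e-d}(U')^d,\qquad
\widehat V_e=V^e\oplus V^{e-d}(V')^d.$$
The system consists of $n-1$ binomials
\begin{equation}\label{binomials}
\widehat U_d,\qquad \widehat V_d,\qquad W_i^d\oplus U^{d-1}W_{i+1}\quad(1\le i\le r)
\end{equation}
and of $k+2$ polynomials
\begin{align*}
g_1&=U^{d_1}\oplus b_1\otimes\widehat V_{d_1},\\
g_j&=U^{d_j-1}W_1\oplus(\lambda_j+1)\otimes\widehat U_{d_j}\oplus
b_j\otimes\widehat V_{d_j}\qquad(2\le j\le k),\\
g_{k+1}&=U^{d-1}W_1\oplus2\otimes\widehat U_d\oplus1\otimes\widehat V_d,\\
g_{k+2}&=V^d\oplus\widehat U_d .
\end{align*}

First we verify the assumption of Lemma~\ref{dense} on the points $x$. It is
enough to consider points at which the two monomials of each binomial
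(\ref{binomials}) take equal values. If $U=\infty$, then only $V$ and $V'$ are
finite, and $g_{k+2}$ has exactly one finite monomial. Otherwise normalize
$U=U'=0$ and let $\xi$ be the value of $W_1$. A monomial of weight $t$ then
takes the value $\xi t$. The minimum is finite and attained once in $g_{k+2}$
if $\xi<0$, in $g_{k+1}$ if $0\le\xi<2$, in one of $g_1,\dots,g_k$ if
$2\le\xi<\infty$ (by Lemma~\ref{stairs} i)), and in $g_1$ if $\xi=\infty$.

Now put
$$q=d_1+\cdots+d_k-\lceil k/D\rceil,\qquad t_0=qD,\qquad N=q+(n+1)(d-1).$$
Then $N+1$ is the bound in the theorem, and $0\le t_0\le\sum_j(a_j-1)$. For
$t\ge t_0$ let $Y(t)\in\{0,\dots,dD-1\}$ be the residue of $t-t_0$ modulo $dD$.
Extend $Y$ to the left as in Lemma~\ref{stairs} ii); it is then defined for all
$t\ge0$. Call a monomial {\it regular} if it has the form $(U'V')^{d-1}G$, where
$G$ contains $U'$ and $V'$ with exponents divisible by $d$. The weight of $G$
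will be called its {\it level}. Let $y$ be equal to $Y(t)$ on the regular
monomials of degree $N$ and level $t$, and to $\infty$ on the other monomials
of degree $N$.

The variables $U',V'$ enter the system only through their $d$-th powers. So a
row whose shift is not regular gives only infinite values. Consider a row with
a regular shift of level $t$. For the binomials (\ref{binomials}) the two
values are equal. In $g_j$ all the monomials but the first come in pairs with
equal values. It therefore suffices to check that the first one does not give a
strict minimum.

For $j\le k$ this is (\ref{chain}). For $g_{k+2}$ it is the inequality
$Y(t+dD)\ge Y(t)$, which holds because $Y$ increases up to $t_0+dD-1$ and has
the period $dD$ from $t_0$ on. For $g_{k+1}$ we need
$$Y(t+1)\ge\min\{2+Y(t),\ 1+Y(t+dD)\}.$$
For $t<t_0$ we have $Y(t+1)\ge2+Y(t)$. For $t\ge t_0$ we have
$Y(t+1)=1+Y(t+dD)$, unless $t-t_0\equiv-1\pmod{dD}$.

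We show that no row of $g_{k+1}$ has such an exceptional level. Its shift would
be $(U'V')^{d-1}G$, where $G$ has the degree
$$N-d-2(d-1)=r(d-1)+q+d-2$$
and a weight $t\equiv-1\pmod D$ with $t\ge t_0+dD-1$. Replacing $W_i^d$ by
$U^{d-1}W_{i+1}$ preserves both the degree and the weight. So we may assume that
the exponents of $W_1,\dots,W_r$ in $G$ are less than $d$. They are then the
base $d$ digits of $D-1$, hence all of them equal $d-1$. The remaining $q+d-2$
factors of $G$ have weights at most $D$. Thus
$t\le D-1+(q+d-2)D<t_0+dD-1$, a contradiction.

An application of Lemma~\ref{dense} finishes the proof of
Theorem~\ref{theorem3}. \bull

\vspace{3mm}
Corollary~\ref{uniform} has no analogue even in the plane.

\begin{proposition}\label{plane}
For $s\ge3$ and $d\ge3$ there is a system $F$ of $s$ polynomials of degree $d$
in two variables, without zeroes, such that $N(F)\ge(s-1)(d-2)+2$.
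\end{proposition}
{\bf Proof}. Take $k=s-2$, $a_1=\cdots=a_k=d-1$ and
\begin{align*}
f_1&=0\oplus b_1\otimes(0\oplus Z)\otimes X^{d-1},\\
f_j&=X\oplus(0\oplus Z)\otimes\big((\lambda_j+1)\oplus b_j\otimes X^{d-1}\big)
\qquad(2\le j\le k),\\
f_{k+1}&=X\oplus2\otimes(0\oplus Z^d),\qquad f_{k+2}=0\oplus Z^d .
\end{align*}
The last two polynomials force $Z=0$ and $X\ge2$, so there is no zero by
Lemma~\ref{stairs} i). Take $Y$ as in Lemma~\ref{stairs} ii) with
$t_0=k(d-2)$, put $N=t_0+d-1$, and assign the value $Y(t)$ to each monomial
$X^tZ^u$. The rows of $f_1,\dots,f_k$ are satisfied by (\ref{chain}), and those
of $f_{k+2}$ trivially. A shift $X^tZ^u$ of $f_{k+1}$ has $t\le N-d<t_0$, so
$Y(t+1)\ge2+Y(t)$ and this row is satisfied too. Hence
$N(F)>N=(s-1)(d-2)+1$. \bull

\begin{corollary}
Let $\nu(n,s,d)$ be the least truncation degree valid for all systems of $s$
polynomials of degree $d$ in $n$ variables. Then
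$\nu(n,s,d)=(1-O(d^{-1/2}))\,sd$ uniformly in $s\ge1$ and $n\ge2$.
\end{corollary}
{\bf Proof}. The inequality $\nu\le sd$ is proved in \cite{ABG}. Adding unused
variables does not decrease $N(F)$, since $y$ can be extended so as not to
depend on their exponents. Let $d\ge9$. For $s\le\sqrt d$
Theorem~\ref{theorem1} gives $\nu\ge sd-s(s-1)$. For $s>\sqrt d$
Proposition~\ref{plane} gives $\nu\ge sd-d-2s$. \bull

\vspace{3mm}
For $n\ge2$ we have not determined the exact optimum for overdetermined systems
outside the range of Theorem~\ref{theorem3}, nor for polynomials which are not
full. In particular, we do not know whether $sd-\nu(n,s,d)$ grows linearly in
$s$ for fixed $n$ and $d$.

\end{document}
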